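\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newcommand{\BA}{\mathbf{A}}\newcommand{\BB}{\mathbf{B}}\newcommand{\BC}{\mathbf{C}}
\newcommand{\BD}{\mathbf{D}}\newcommand{\BG}{\mathbf{G}}\newcommand{\BH}{\mathbf{H}}
\newcommand{\BI}{\mathbf{I}}\newcommand{\BK}{\mathbf{K}}\newcommand{\BL}{\mathbf{L}}
\newcommand{\BP}{\mathbf{P}}\newcommand{\BQ}{\mathbf{Q}}\newcommand{\BR}{\mathbf{R}}
\newcommand{\BT}{\mathbf{T}}\newcommand{\BU}{\mathbf{U}}\newcommand{\BV}{\mathbf{V}}
\newcommand{\BX}{\mathbf{X}}\newcommand{\BY}{\mathbf{Y}}\newcommand{\BZ}{\mathbf{Z}}
\newcommand{\BPi}{\mathbf{\Pi}}\newcommand{\BSigma}{\mathbf{\Sigma}}\newcommand{\BXi}{\mathbf{\Xi}}
\newcommand{\cI}{\mathcal{I}}\newcommand{\cJ}{\mathcal{J}}\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}\newcommand{\cN}{\mathcal{N}}\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}\newcommand{\cS}{\mathcal{S}}
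\newcommand{\E}{\mathbb{E}}\newcommand{\C}{\mathbb{C}}\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}\newcommand{\wt}{\widetilde}
\newcommand{\sE}{\mathsf{E}_N}\newcommand{\sF}{\mathsf{F}_N}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\Tr}{Tr}\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Var}{Var}\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\Vecm}{Vec}
\newtheorem{theorem}{Theorem}\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}\newtheorem{assumption}{Assumption}
\allowdisplaybreaks

\begin{document}
\title{Sharp Deterministic Approximations for\\ Arbitrarily Correlated MIMO Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For the classical Rayleigh models of a multiple-input multiple-output (MIMO) channel with $N$ antennas, the standard deterministic approximation of the ergodic mutual information has error $\cO(1/N)$. For an arbitrary bounded covariance, the known error bounds do not tend to zero. We determine this error. Up to $\cO(1/N)$, it equals an explicit spectral sum built from the partial transpose of the covariance matrix, and it can have a nonzero limit. Adding this sum gives an approximation with error $\cO(1/N)$ for every bounded covariance, singular or not, and this order is optimal. A matching result holds for the resolvent. Both follow from an analysis of arbitrary Hermitian Gaussian matrices, for which we expand the expected resolvent to all orders in the norm of the covariance, with dimension-free remainders. This yields approximations with error $\cO(N^{-n})$ for every $n$, including for Rician and improper fading. For distributed and heterogeneous MIMO systems, the known rate $\cO(N^{-1/2})$ is improved to $\cO(1/N)$.
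\end{abstract}

\begin{IEEEkeywords}
Random matrix theory, correlated Gaussian matrices, MIMO, mutual information, asymptotic expansion, partial transpose.
\end{IEEEkeywords}

\section{Introduction}
The ergodic mutual information (EMI) of a large multiple-input multiple-output (MIMO) system is usually evaluated by replacing the expectation over the fading with the solution of a fixed-point equation. The EMI grows linearly with the number $N$ of antennas, while for the classical Rayleigh models the error of this replacement is only $\cO(1/N)$. Distributed and heterogeneous arrays fall outside these models, so one would like the same guarantee for every channel covariance.

Zhuang, Tang, Zhang, Xu, and Song \cite{ZTZXS} recently allowed the vectorized channel to have any covariance whose normalized eigenvalues are bounded above and below. They proved an error bound $\cO(\sE)$, where the structural parameter $\sE$ lies between the orders $1/N$ and $1$. For the two systems that they study, their rate is $N^{-1/2}$, and for a general covariance their bound does not tend to zero. This leaves open whether the rate $1/N$ holds for all bounded covariances. We show that it fails for their approximation and holds once one explicit term is added. We also construct approximations of every higher order.

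\subsection{Related Work}
\textit{Deterministic Approximations for MIMO Channels:}
The rate $1/N$ is known for the Kronecker model \cite{HKLNP}, for sums of such models \cite{DL}, and for independent columns \cite{KA}. The closest work to ours is \cite{ZTZXS}, which unifies these cases. Biases of order one are known when the entries are real or non-Gaussian; see \cite{BS} and, for separable real channels, \cite{LLP}. The bias found here is caused by correlation alone and occurs for circular Gaussian fading.

\textit{General Gaussian Matrices:}
Bandeira, Boedihardjo, and van Handel \cite{BBvH} showed that the expected resolvent of any Gaussian matrix is within $\cO(v^2)$ of its free-probability counterpart, where $v^2$ is the norm of the covariance of the entries. For our channels, this gives an EMI error of $\cO(1)$. The associated norm inequalities were recently sharpened in \cite{BKNPW}, using the partial transpose of a different matrix. Local laws \cite{EKS} and mesoscopic central limit theorems \cite{EL} are available when the correlations decay. To our knowledge, the correction of order $v^2$ has not been identified for a general covariance, and no higher-order expansion is known in this generality.

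\textit{Asymptotic Expansions:}
Expansions to all orders are known for invariant ensembles \cite{APS,BG} and for polynomials in GUE matrices \cite{Par}. From \cite{APS,BG} we take the idea of bootstrapping the loop equations for cumulants. Without invariance the cumulants are tensors, and we measure them by norms of flattenings, a familiar tool for matrix chaos \cite{BLNvH}. Our a priori bounds use the tree formula of Brydges and Kennedy \cite{BK}, which was applied to resolvents in \cite{Riv}. The Cauchy--Schwarz argument in Lemma~\ref{lem:ladder} is close to the stability analysis in \cite{ZTZXS}. The terms in our first correction are known in physics as maximally crossed diagrams \cite{LN}.

\subsection{Contributions}
\begin{itemize}
\item[1)] For every Hermitian Gaussian matrix, we approximate the expected resolvent within $\cO(v^{2n})$ for each $n$, with constants that do not depend on the dimension or the mean (Theorem~\ref{thm:all}). We give the first correction in closed form (Theorem~\ref{thm:first}).
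\item[2)] For Rayleigh channels, we obtain explicit approximations of the resolvent and the EMI with error $\cO(1/N)$ for every bounded covariance (Theorems~\ref{thm:res} and~\ref{thm:emi}). No lower bound on the covariance is needed.
\item[3)] For the uncorrected approximation, we replace $\sE$ by a parameter $\sF=\cO(\sE)$. When the covariance has a positive partial transpose and $\sF\gg1/N$, this is the exact order of the error (Corollary~\ref{cor:rate}).
\item[4)] We improve the rate for both applications in \cite{ZTZXS} to $\cO(1/N)$. We also show that the uncorrected approximation can have a nonvanishing error, and that the order $1/N$ of the corrected one cannot be improved.
\end{itemize}

\textit{Paper Outline:}
Section~\ref{sec:model} describes the model, Section~\ref{sec:main} states the results, and Section~\ref{sec:app} applies them. Section~\ref{sec:con} concludes, and the appendices contain the longer proofs.

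\textit{Notation:}
We write $\norm{\cdot}$, $\norm{\cdot}_F$, and $\norm{\cdot}_3$ for the spectral, Frobenius, and Schatten-$3$ norms, and $\jmath=\sqrt{-1}$. The swap operator is $\BPi(\mathbf{x}\otimes\mathbf{y})=\mathbf{y}\otimes\mathbf{x}$. The partial trace over the second factor is $\Tr_2$, so that $\Tr_2[(\BY\otimes\BY')\BPi]=\BY\BY'$. A matrix $\BC$ on $\C^M\otimes\C^N$ has $N\times N$ blocks $\BC_{ij}$, and its partial transpose $\BC^\Gamma$ has blocks $(\BC^\Gamma)_{ij}=\BC_{ji}$. Its partial traces are $\Tr_M\BC=\sum_i\BC_{ii}$ and $\Tr_N\BC=[\Tr\BC_{ij}]_{i,j}$. The letter $c$ denotes an absolute constant, and $c_n$ a constant that depends only on $n$.

\section{System Model}\label{sec:model}
Consider the channel $\mathbf{y}=\BH\mathbf{x}+\mathbf{n}$ with $\BH\in\C^{N\times M}$, input $\mathbf{x}\sim\mathcal{CN}(\mathbf{0},\BI_M)$, and noise $\mathbf{n}\sim\mathcal{CN}(\mathbf{0},\sigma^2\BI_N)$. Unless stated otherwise,
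\begin{equation}\label{eq:model}
\Vecm(\BH)\sim\mathcal{CN}(\mathbf{0},\BC/M),
\end{equation}
where $\BC\succeq0$ is arbitrary. The mutual information and the resolvent are
\[
\cI(\sigma^2)=\log\det(\BI_N+\BH\BH^H/\sigma^2),\qquad \BQ(z)=(\BH\BH^H-z\BI_N)^{-1},\quad z\in\C-\R_+ .
\]
Put $d=N+M$ and $\gamma=\norm{\BC}d/M$. Our inequalities hold for all $N$, $M$, and $\BC$. The following assumption is used only in statements with $\cO(\cdot)$ or $\asymp$, where $z$ and $\sigma^2$ are fixed.
\begin{assumption}\label{ass}
The parameter $\gamma$ remains bounded as $d\to\infty$.
\end{assumption}

Let $\cL(\BY)=\E[\BH^H\BY\BH]$ and $\wt\cL(\BY)=\E[\BH\BY\BH^H]$. By \cite[Proposition~1]{ZTZXS}, the system
\begin{equation}\label{eq:T}
\BT=-z^{-1}\big(\BI_N+\wt\cL(\wt\BT)\big)^{-1},\qquad \wt\BT=-z^{-1}\big(\BI_M+\cL(\BT)\big)^{-1}
\end{equation}
has a unique solution among Stieltjes transforms of non-negative matrix-valued measures on $\R_+$ with total mass $\BI$. With $z=-\sigma^2$, the first-order approximation of the EMI is
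\begin{equation}\label{eq:Ibar}
\overline\cI(\sigma^2)=\log\det\big(\BI_N+\wt\cL(\wt\BT)\big)+\log\det\big(\BI_M+\cL(\BT)\big)-\sigma^2\Tr\big(\cL(\BT)\wt\BT\big).
\end{equation}
Assuming $N\asymp M$ and $\lambda_{\min}(\BC)\asymp\norm{\BC}\asymp1$, it is proved in \cite[Theorems~2 and~3]{ZTZXS} that $\Tr\BA(\E\BQ-\BT)$, for bounded $\BA$, and $\E\cI-\overline\cI$ are $\cO(\sE)$, where
\[
\sE=\frac1N\min\Big\{\sqrt\ell,\ 1+\inf_{\BU}\norm{\mathcal{K}_{\BU}}^2\min(N,W_{\BU}+1)\Big\}.
\]
Here $\ell=\dim\mathrm{Span}\{\BC_{ij}\}$ and $\BU$ ranges over the $M\times M$ unitary matrices. The matrix $\mathcal{K}_{\BU}$ collects the spectral norms of the blocks of $\BC_{\BU}=(\BU^\top\otimes\BI_N)\BC(\BU^\top\otimes\BI_N)^H$, and $W_{\BU}$ is its bandwidth.

\section{Main Results}\label{sec:main}
We first treat general Hermitian Gaussian matrices. We then specialize to the resolvent and the EMI of the channel, and finally compare with the existing bounds.

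\subsection{Expansion of the Resolvent of a Gaussian Matrix}
Let $\BX=\BA_0+\sum_{a\geq1}g_a\BA_a$ be a finite sum, where the $\BA_a$ are Hermitian $d\times d$ matrices and the $g_a$ are independent standard real Gaussian variables. All sums over $a$ exclude $a=0$. Define
\[
\cS(\BY)=\sum_a\BA_a\BY\BA_a,\qquad s^2=\norm{\cS(\BI)},\qquad v^2=\sup_{\norm{\BY}_F=1}\sum_a|\Tr\BA_a\BY|^2 .
\]
For $\eta=\Im\zeta>0$, let $\BG=(\BX-\zeta\BI)^{-1}$ and $\Lambda=1+(s^2+v^2)/\eta^2$. The matrix Dyson equation
\begin{equation}\label{eq:MDE}
\BR^{-1}=\BA_0-\zeta\BI-\cS(\BR)
\end{equation}
has a unique solution with $\Im\BR\succ0$ \cite{HRS}. This solution is the expected resolvent of the free model of $\BX$ \cite{HT}, so it is holomorphic in $\zeta$ and $\norm{\BR}\leq1/\eta$. We will use \cite[Theorem~2.8]{BBvH}, which states that
\begin{equation}\label{eq:BBvH}
\norm{\E\BG-\BR}\leq v^2s^2/\eta^5 .
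\end{equation}
Define $\cS_R(\BY)=\BR\cS(\BY)\BR$ and the following matrices on $\C^d\otimes\C^d$:
\[
\BV=\sum_a\BA_a\otimes\BA_a,\qquad \BK=\sum_a\BR\BA_a\otimes\BR\BA_a,\qquad \wt\BK=\sum_a\BR\BA_a\otimes(\BA_a\BR)^\top .
\]
By Lemma~\ref{lem:ladder}, the spectral radii of $\BK$, $\wt\BK$, and $\cS_R$ are less than one.

\begin{theorem}[Approximation to all orders]\label{thm:all}
For $n\geq1$, let $\BR^{[n]}(\zeta)$ be the matrix produced by $4n-1$ steps of the iteration \eqref{eq:iter}. It is a finite sum of contractions of $\BV$, $\BR$, $(\BI-\BK)^{-1}$, and $(\BI-\wt\BK)^{-1}$, in patterns that depend only on $n$. For every $\BX$ and $\zeta$,
\[
\norm{\E\BG-\BR^{[n]}}\leq c_n\Lambda^{c_n}\frac{v^{2n}}{\eta^{2n+1}} .
\]
\end{theorem}
\textit{Proof:} See Appendix~\ref{app:all}. \qed

For traces, a single closed-form term already gains a factor $v^2$ over \eqref{eq:BBvH}. Let $\BR_1$ be the unique solution of the linear equation
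\begin{equation}\label{eq:R1}
\BR_1=\cS_R(\BR_1)+\Tr_2\big[\BK^2(\BI-\BK)^{-1}\BPi\big]\BR ,
\end{equation}
and put $\Omega(\zeta)=-\sum_{m\geq2}\Tr(\BK^m\BPi)/(2m)$.

\begin{theorem}[The first correction]\label{thm:first}
For every $\BX$ and $\zeta$, we have $\Tr\BR_1=-\Omega'(\zeta)$ and
\[
\norm{\E\BG-\BR-\BR_1}_F\leq c\sqrt d\,\Lambda^4\frac{v^4s^2}{\eta^7}.
\]
\end{theorem}
\textit{Proof:} See Appendix~\ref{app:first}. \qed

\subsection{Corrected Approximation of the Channel Resolvent}
We return to the model \eqref{eq:model}. For $z\in\C-\R_+$, let $\zeta$ be the square root of $z$ with $\eta=\Im\zeta>0$, and define
\[
\BXi(z)=\frac zM\big(\wt\BT(z)\otimes\BT(z)\big)\BC^\Gamma,\qquad \BZ(z)=\BXi^3(\BI-\BXi^2)^{-1}.
\]
The correction to $\BT$ is determined by the linear system
\begin{equation}\label{eq:T1}
\BT_1=z\BT\wt\cL(\wt\BT_1)\BT+(\Tr_M\BZ)\BT,\qquad
\wt\BT_1=z\wt\BT\cL(\BT_1)\wt\BT+(\Tr_N\BZ)\wt\BT .
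\end{equation}

\begin{theorem}[Corrected approximation of $\BQ(z)$]\label{thm:res}
The spectral radius of $\BXi$ is less than one, and \eqref{eq:T1} has a unique solution. For every $\BA\in\C^{N\times N}$,
\[
\big|\Tr\BA(\E\BQ-\BT-\BT_1)\big|\leq c\,\frac{\norm{\BA}_F}{d^{3/2}}\,\frac{\gamma^3(1+\gamma/\eta^2)^4}{|z|^{1/2}\eta^7}.
\]
In particular, under Assumption~\ref{ass}, the error is $\cO(1/d)$ whenever $\norm{\BA}$ is bounded.
\end{theorem}
\textit{Proof:} See Appendix~\ref{app:mimo}. \qed

\subsection{Corrected Approximation of the EMI}
Let $\mu_1,\ldots,\mu_{NM}$ be the eigenvalues of $-\BXi(-\sigma^2)=\frac{\sigma^2}M(\wt\BT\otimes\BT)\BC^\Gamma$. Since $\BT,\wt\BT\succ0$ at $z=-\sigma^2$ and $\BC^\Gamma$ is Hermitian, they are real and lie in $(-1,1)$. Define
\begin{equation}\label{eq:Delta}
\Delta(\sigma^2)=\sum_{j=1}^{NM}\big(\artanh\mu_j-\mu_j\big).
\end{equation}

\begin{theorem}[Corrected approximation of the EMI]\label{thm:emi}
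For all $N$, $M$, $\BC\succeq0$, and $\sigma^2>0$,
\begin{equation}\label{eq:emi}
\big|\E\cI(\sigma^2)-\overline\cI(\sigma^2)-\Delta(\sigma^2)\big|\leq\frac c{N+M}\Big(\frac\gamma{\sigma^2}\Big)^3\Big(1+\frac\gamma{\sigma^2}\Big)^4 .
\end{equation}
\end{theorem}
\textit{Proof:} See Appendix~\ref{app:mimo}. \qed

The next result gives all higher orders and allows a line-of-sight component. It applies the preceding definitions to the dilation
\begin{equation}\label{eq:dil}
\BX=\begin{bmatrix}\mathbf{0}&\BH\\ \BH^H&\mathbf{0}\end{bmatrix},
\end{equation}
and uses the functional $\cJ[\BY]=\int_\sigma^\infty\big(d/y+\jmath\Tr\BY(\jmath y)\big)\dd y$.

\begin{corollary}[General Gaussian fading]\label{cor:general}
Let the real and imaginary parts of $\BH$ be jointly Gaussian, with arbitrary mean and pseudo-covariance, and let $\BC/M$ be the covariance of $\Vecm(\BH)$. Under Assumption~\ref{ass}, uniformly in the mean,
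\[
\E\cI=\cJ[\BR]+\Omega(\jmath\sigma)+\cO(1/d).
\]
Moreover, for every $n\geq1$,
\[
\E\cI=\cJ[\BR^{[n]}]+\cO(d^{1-n}),\qquad \norm{\E\BQ-\zeta^{-1}\BR^{[n]}_{11}}=\cO(d^{-n}),
\]
where $\BR^{[n]}_{11}$ is the upper left $N\times N$ block.
\end{corollary}
\textit{Proof:} See Appendix~\ref{app:mimo}. \qed

\subsection{Comparison with Existing Results}
Theorems~\ref{thm:res} and~\ref{thm:emi} identify the errors of the first-order approximations up to $\cO(1/d)$. Their size is governed by
\[
\sF=\norm{\BC^\Gamma}_3^3/M^3 .
\]

\begin{corollary}[Rate of the first-order approximation]\label{cor:rate}
For the model \eqref{eq:model},
\begin{equation}\label{eq:upper}
|\Tr\BA\BT_1|\leq\frac{2\norm{\BA}(1+\gamma/\eta^2)}{|z|^{1/2}\eta^7}\,\sF,\qquad |\Delta|\leq\frac{1+\gamma/\sigma^2}{3\sigma^6}\,\sF .
\end{equation}
If $\BC^\Gamma\succeq0$, then also $\Delta\geq\sF/\big(3\sigma^6(1+\gamma/\sigma^2)^6\big)$. Hence, under Assumption~\ref{ass} and for bounded $\BA$, both $\Tr\BA(\E\BQ-\BT)$ and $\E\cI-\overline\cI$ are $\cO(\sF+1/d)$. If in addition $\BC^\Gamma\succeq0$ and $d\,\sF\to\infty$, then $\E\cI-\overline\cI\asymp\sF$.
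\end{corollary}

\begin{proposition}\label{prop:compare}
If $N\asymp M$ and $\norm{\BC}=\cO(1)$, then $\sF=\cO(\norm{\BC^\Gamma}/N)$ and $\sF=\cO(\sE)$.
\end{proposition}
\textit{Proof:} Both results are proved in Appendix~\ref{app:rate}. \qed

\begin{remark}
Since $\sE\geq1/N$ for $\BC\neq\mathbf{0}$, these results recover the rates in \cite[Theorems~2 and~3]{ZTZXS} without the lower bound on $\lambda_{\min}(\BC)$. The condition $\BC^\Gamma\succeq0$ holds for every sum of Kronecker products of non-negative matrices, which covers all the structured models discussed in \cite{ZTZXS}.
\end{remark}

\section{Applications to Specific MIMO Systems}\label{sec:app}
\subsection{Distributed and Heterogeneous MIMO Systems}
\begin{corollary}\label{cor:systems}
Let $\BH=\sum_{r=1}^L\BB_r\BH_r\wt\BB_r$, where $\BB_r$ and $\wt\BB_r$ are deterministic and the $\BH_r$ are independent. Suppose that the columns of $\BH_r$ are independent circular Gaussian vectors whose covariances have norm at most $b_r/M$. If $N/M$ and $b=\sum_rb_r\norm{\BB_r}^2\norm{\wt\BB_r}^2$ are bounded, then $\E\cI-\overline\cI=\cO(1/M)$. The number $L$ of terms is arbitrary.
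\end{corollary}
\textit{Proof:} The covariance $\BC_r/M$ of $\Vecm(\BH_r)$ is block diagonal, so $\BC_r^\Gamma=\BC_r$. Therefore
\[
\BC=\sum_r(\wt\BB_r^\top\otimes\BB_r)\BC_r(\wt\BB_r^\top\otimes\BB_r)^H,\qquad
\BC^\Gamma=\sum_r(\wt\BB_r^H\otimes\BB_r)\BC_r(\wt\BB_r^H\otimes\BB_r)^H .
\]
Both matrices have norm at most $b$. Thus $\sF\leq Nb^3/M^2$, and Corollary~\ref{cor:rate} applies. \qed

The downlink distributed system of \cite[Section~IV-A]{ZTZXS} places a Kronecker block next to independent columns and applies a precoder. It is the case $L=1$, with the transmit correlation and the precoder absorbed into $\wt\BB_1$. The uplink heterogeneous system of \cite[Section~IV-B]{ZTZXS} stacks a Weichselberger-type block on a Kronecker block, and is the case $L=2$. The rate $\cO(N^{-1/2})$ in \cite[Corollaries~2 and~3]{ZTZXS} therefore improves to $\cO(1/N)$, with the same approximating formulas and without the lower bounds on the correlation matrices.

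\subsection{Partially Reciprocal Channels}
Let $N=M\geq2$ and $\BC=\BI+\theta\BPi$ with $|\theta|<1$, so that $H_{pq}$ and $H_{qp}$ have correlation coefficient $\theta$ for $p\neq q$. For fixed $\theta$, this model satisfies all the assumptions of \cite{ZTZXS}. Let $t(x)>0$ solve $xt(1+t)=1$, and put $\rho=\sigma^2t(\sigma^2)^2\in(0,1)$.

\begin{corollary}\label{cor:recip}
Uniformly in $\theta$,
\[
\E\cI-\overline\cI=\artanh(\theta\rho)-\theta\rho+\cO(1/N).
\]
\end{corollary}
\textit{Proof:} Here $\cL(\BI)=\wt\cL(\BI)=(1+\theta/N)\BI$. By uniqueness, $\BT=\wt\BT$ is a multiple of $\BI$, equal to $(t(\sigma^2)+\cO(1/N))\BI$. The matrix $\BC^\Gamma=\BI+\theta\Vecm(\BI)\Vecm(\BI)^\top$ has one eigenvalue $1+N\theta$ and $N^2-1$ eigenvalues equal to $1$. Hence one $\mu_j$ equals $\theta\rho+\cO(1/N)$, and the others contribute $\cO(N^2\cdot N^{-3})$ to \eqref{eq:Delta}. Now apply Theorem~\ref{thm:emi}. \qed

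For fixed $\theta\neq0$, the error of $\overline\cI$ thus has a nonzero limit, and the correction is necessary. Taking $\theta=N^{-\alpha/3}/2$ produces an error of exact order $N^{-\alpha}$ for each $\alpha\in[0,1)$.

\subsection{The I.I.D. Channel}
The order of the bound \eqref{eq:emi} is attained in the simplest model.
\begin{proposition}\label{prop:sharp}
Let $N=M$ and $\BC=\BI$. For all sufficiently small $\sigma^2$, we have $\liminf_NN(\E\cI-\overline\cI-\Delta)>0$.
\end{proposition}
\textit{Proof:} Let $m=\Tr\BQ(-x)/N$ and $t=t(x)$. Gaussian integration by parts gives $x\E(m+m^2)=1$, so $(t-\E m)(1+t+\E m)=\Var(m)$. In particular, $\E m\leq t$, and
\[
N(\E\cI-\overline\cI)=\int_{\sigma^2}^\infty N^2(t-\E m)\,\dd x\geq\int_{\sigma^2}^\infty\frac{\Var(\Tr\BQ(-x))}{1+2t}\,\dd x .
\]
By \cite[Theorem~1.1]{BS}, the centered variable $\Tr\BQ(-x)$ converges in law to a Gaussian variable of variance $x^{-2}(x+4)^{-2}$. Also, $1+2t=\sqrt{(x+4)/x}$. By Fatou's lemma, the lower limit of the right-hand side is at least $\int_{\sigma^2}^\infty x^{-3/2}(x+4)^{-5/2}\dd x$, which diverges as $\sigma\to0$. On the other hand, every $\mu_j$ equals $\rho/N$, so $N\Delta\to\rho^3/3<1/3$. \qed

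\section{Conclusion}\label{sec:con}
For every bounded channel covariance, the error of the standard EMI approximation equals the explicit sum \eqref{eq:Delta} up to $\cO(1/N)$. This sum vanishes asymptotically for the usual distributed and heterogeneous models, but not in general. The underlying expansion holds to all orders for every Gaussian matrix. We have not optimized the dependence on the signal-to-noise ratio or the growth of $c_n$, and the higher approximants involve tensors whose order grows with $n$. The fluctuations of the mutual information and non-Gaussian fading are not treated here.

\appendices
\section{Mathematical Tools}\label{app:tools}
Dividing $\BX$ and $\zeta$ by $\eta$ divides $v$ and $s$ by $\eta$, and multiplies $\BG$, $\BR$, $\BR_1$, and $\BR^{[n]}$ by $\eta$. Until Appendix~\ref{app:trace}, we therefore take $\eta=1$, so that $\norm{\BG},\norm{\BR}\leq1$. We assume $v>0$ and put $\epsilon=vs$.

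\subsection{Results on Tensor Norms}
All our tensors have an even number of indices, called legs, each ranging over $\{1,\ldots,d\}$. An element of $(\C^{d\times d})^{\otimes k}$ has row legs $r_1,\ldots,r_k$ and column legs $c_1,\ldots,c_k$. For a set $S$ of legs, let $\norm{T}_S$ be the spectral norm of $T$ viewed as a matrix whose rows are indexed by $S$. Then $\norm{T}_S=\norm{T}_{S^c}$ and $\norm{T}_\emptyset=\norm{T}_F$.

Let $T*T'$ be the contraction of two tensors along a set $J$ of paired legs. If $S$ and $S'$ are sets of uncontracted legs of $T$ and $T'$, then
\begin{equation}\label{eq:basic}
\norm{T*T'}_{S\cup S'}\leq\min\big\{\norm{T}_{S\cup J}\norm{T'}_{S'},\ \norm{T}_S\norm{T'}_{S'\cup J}\big\}.
\end{equation}
Indeed, in each case the flattening of $T*T'$ is the product of the two indicated flattenings, each tensored with an identity.

Fix $\delta\in(0,1]$. Let $\norm{T}_o$ be the maximum of $\norm{T}_S$ over sets of odd size. Let $\norm{T}_e$ be the maximum over nonempty proper sets of even size, or zero if there is none. Define
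\[
\norm{T}_*=\max\{\norm{T}_o,\ \delta\norm{T}_e\}.
\]
For a matrix, $\norm{\cdot}_*=\norm{\cdot}_o=\norm{\cdot}$. Taking a single leg shows that $\norm{T}_F\leq\sqrt d\norm{T}_o$.

\begin{lemma}\label{lem:contract}
(i) If $|J|$ is odd, then
\[
\norm{T*T'}_o\leq\norm{T}_o\norm{T'}_o,\qquad\norm{T*T'}_F\leq\norm{T}_o\norm{T'}_F,\qquad\norm{T*T'}_*\leq\norm{T}_*\norm{T'}_* .
\]
(ii) If $|J|=2$, $T$ has four legs, and $T'$ has at least four legs, then
\[
\norm{T*T'}_*\leq\max\{\norm{T}_J,\ \norm{T}_o/\delta\}\,\norm{T'}_* .
\]
\end{lemma}
\textit{Proof:} We use \eqref{eq:basic}, choosing to which set $J$ is added.

(i) The Frobenius bound is the case $S=S'=\emptyset$. If $|S\cup S'|$ is odd, add $J$ to the even set, so that both sets become odd. Now let $S\cup S'$ be even, nonempty, and proper. If $S$ and $S'$ are both even, one is nonempty, and we add $J$ to the other. If both are odd, one misses an uncontracted leg of its tensor, and we add $J$ to that one. In either case, one resulting set is odd and the other is even, nonempty, and proper.

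(ii) If $|S|=0$, add $J$ to $S$. If $|S|=2$, add $J$ to $S'$. In both cases, the first factor is $\norm{T}_J$, and the set for $T'$ is nonempty, proper, and of the same parity as $S\cup S'$. If $|S|=1$, the first factor is at most $\norm{T}_o$ for either choice. At least one of $S'$ and $S'\cup J$ is nonempty and proper, so the second factor can be taken to be at most $\norm{T'}_*/\delta$. \qed

\subsection{Results on Vertices and Ladders}
We use the operator Cauchy--Schwarz inequality
\begin{equation}\label{eq:CS}
\Big\|\sum_i\BB_i\BY\BD_i\Big\|\leq\Big\|\sum_i\BB_i\BB_i^H\Big\|^{1/2}\norm{\BY}\,\Big\|\sum_i\BD_i^H\BD_i\Big\|^{1/2}.
\end{equation}
It also bounds $\sum_i\BB_i\otimes\BD_i=\sum_i(\BB_i\otimes\BI)(\BI\otimes\BD_i)$, and it gives $\norm{\cS(\BY)}\leq s^2\norm{\BY}$. A \emph{vertex} is the tensor $\BV$ with some of its legs multiplied by matrices of norm at most one.

\begin{lemma}\label{lem:vertex}
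Every vertex $T$ satisfies $\norm{T}_o\leq\epsilon$, $\norm{T}_{\{r_1,c_1\}}\leq v^2$, and $\norm{T}_{\{r_1,r_2\}},\norm{T}_{\{r_1,c_2\}}\leq s^2$.
\end{lemma}
\textit{Proof:} It suffices to treat $\BV$. The map $(x_a)\mapsto\sum_ax_a\BA_a$ has norm $v$ from the Euclidean to the Frobenius norm, which gives the second bound. It also gives
\[
\Big\|\sum_a\BA_a\mathbf{x}\otimes\BA_a\Big\|_F^2\leq v^2\sum_a\norm{\BA_a\mathbf{x}}^2\leq v^2s^2\norm{\mathbf{x}}^2,
\]
and likewise with $\BA_a^\top\mathbf{x}$. This is the first bound, which also underlies the alignment estimate in \cite{BBvH}. The last two follow by applying \eqref{eq:CS} to $\sum_a\BA_a\otimes\BA_a$ and $\sum_a\BA_a\otimes\BA_a^\top$. \qed

For a word $w=(a_1,\ldots,a_m)$, let $\bar w$ be its reversal and $\BP_w=\BR\BA_{a_1}\BR\cdots\BA_{a_m}\BR$, with $\BP_\emptyset=\BR$.

\begin{lemma}\label{lem:ladder}
The series $\sum_{m\geq1}\BK^m$ and $\sum_{m\geq1}\wt\BK^m$ converge. Each sum $\BL$ satisfies $\norm{\BL}\leq s^2$ and $\norm{\BL}_o\leq\Lambda\epsilon$. Moreover,
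\[
\Big\|\sum_{m\geq1}\cS_R^m(\BY)\Big\|\leq s^2\norm{\BY},\qquad\norm{(1-\cS_R)^{-1}(\BR\BY\BR)}\leq\norm{\BY}.
\]
\end{lemma}
\textit{Proof:} Taking imaginary parts in \eqref{eq:MDE} gives
\[
\Im\BR=\BR(\BI+\cS(\Im\BR))\BR^H=\BR^H(\BI+\cS(\Im\BR))\BR .
\]
Iterating these identities and using $0\prec\Im\BR\preceq\BI$, we get $\sum_w\BP_w\BP_w^H\preceq\BI$ and $\sum_w\BP_w^H\BP_w\preceq\BI$. Hence the families $\{\BP_w\BA_a\}$ and $\{\BA_a\BP_{\bar w}\}$, and their transposes, satisfy $\sum\BB\BB^H\preceq s^2\BI$ and $\sum\BB^H\BB\preceq s^2\BI$. The four series in the statement are
\[
\sum_{w,a}\BP_w\BA_a\otimes\BP_w\BA_a,\quad\sum_{w,a}\BP_w\BA_a\otimes(\BA_a\BP_{\bar w})^\top,\quad\sum_{w,a}\BP_w\BA_a\BY\BA_a\BP_{\bar w},\quad\sum_w\BP_w\BY\BP_{\bar w}.
\]
Applying \eqref{eq:CS} to these series and their tails proves convergence and the spectral norm bounds. Finally, $\BL=\BK(\BI+\BL)=(\BI+\BL)\BK$, and similarly for $\wt\BK$. Given one leg of $\BL$, use the factorization in which it belongs to the vertex. Then \eqref{eq:basic} bounds the corresponding flattening by $\epsilon(1+s^2)$. \qed

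For a leg $j\neq r_1$ of a tensor, define $\cR_j$ as follows. Multiply leg $r_1$ on the left by $\BR\BA_a$. Multiply leg $j$ on the left by $\BR\BA_a$ if it is a row leg, or on the right by $\BA_a\BR$ if it is a column leg. Then sum over $a$. Thus $\cR_j$ applies $\BK$ or $\wt\BK$ to the legs $(r_1,j)$, and $\cR_{c_1}$ applies $\cS_R$ to the first factor.

Put $\cM_j=\sum_{m\geq1}\cR_j^m$. By Lemma~\ref{lem:ladder}, $\norm{\cM_jT}_F\leq s^2\norm{T}_F$. Since $\cM_j-\cR_j=\cM_j\cR_j$, for any set of legs other than $r_1$ we have
\begin{equation}\label{eq:inverse}
\Big(1+\sum_i\cM_i\Big)\Big(1-\sum_j\cR_j\Big)=1-\sum_{i\neq j}(1+\cM_i)\cR_i\cR_j .
\end{equation}
For $i\neq j$, the map $\cR_i\cR_j$ is a contraction along three legs with a tensor formed by joining two vertices along one leg. Hence Lemma~\ref{lem:contract}(i) gives
\begin{equation}\label{eq:small}
\norm{\cR_i\cR_jT}_*\leq\norm{\BV}_*^2\norm{T}_*,\qquad\norm{\cR_i\cR_jT}_F\leq\epsilon^2\norm{T}_F .
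\end{equation}

\subsection{Results on Cumulants}
Let $\BU=\BG-\BR$, and let $u_k=\kappa[\BU,\ldots,\BU]\in(\C^{d\times d})^{\otimes k}$ be the tensor of $k$th joint cumulants of its entries. Thus $u_1=\E\BG-\BR$, and $u_k$ is the $k$th cumulant of $\BG$ for $k\geq2$.

\begin{lemma}\label{lem:cumulant}
For $k\geq2$, we have $\norm{u_k}_o\leq c_k\epsilon^{k-1}$ and $\norm{u_k}_*\leq c_k\norm{\BV}_*^{k-1}$. Moreover, $\norm{u_2}_o\leq\epsilon$ and $\norm{u_2}_{\{r_1,c_1\}}\leq v^2$.
\end{lemma}
\textit{Proof:} We follow \cite{BK}. Let $\BG(x)$ be the resolvent at $g=x$, and let $f_1,\ldots,f_k$ be entries of it. These functions are bounded, as are all their derivatives. For small $\lambda_i$, the function $\Theta(t,x)=\log\E\exp\sum_i\lambda_if_i(x+\sqrt tg)$ satisfies
\[
\partial_t\Theta=\tfrac12\sum_a\big(\partial_a^2\Theta+(\partial_a\Theta)^2\big).
\]
Let $\kappa_I(t,x)$ be the cumulant tensor of copies of $\BG(x+\sqrt tg)$ indexed by $I$. For $|I|\geq2$, it vanishes at $t=0$. Extracting the coefficient of $\prod_{i\in I}\lambda_i$ and using Duhamel's formula gives
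\[
\kappa_I(t,x)=\frac12\sum_{\emptyset\neq I'\subsetneq I}\int_0^t\E\Big[\sum_a\partial_a\kappa_{I'}\otimes\partial_a\kappa_{I\setminus I'}\Big]\big(\tau,x+\sqrt{t-\tau}\,g\big)\,\dd\tau .
\]
A \emph{tree of order $k$} is a tensor formed from $k-1$ copies of $\BV$ and $3k-2$ resolvents at translates of $x$, joined along single legs without cycles. Since $\partial_a\BG=-\BG\BA_a\BG$, the operation $\sum_a\partial_a\otimes\partial_a$ joins two trees through one new copy of $\BV$.

By induction, $u_k$ is an integral of trees of order $k$ against a signed measure of total variation at most $c_k$. The first two bounds now follow from Lemma~\ref{lem:contract}(i). For $k=2$, the formula exhibits $u_2$ as an average of vertices, so Lemma~\ref{lem:vertex} applies. \qed

\section{Proof of Theorem~\ref{thm:all}}\label{app:all}
We first derive an exact system of equations for $(u_k)_{k\geq1}$. We then rewrite it as a fixed-point equation whose Lipschitz constants are small.

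\subsection{Stochastic Step}
Apply Gaussian integration by parts to $\E[g_af_1\exp\sum_{i\geq2}\lambda_if_i]$, divide by $\E\exp\sum_{i\geq2}\lambda_if_i$, and extract the coefficient of $\lambda_2\cdots\lambda_k$. This gives
\[
\kappa[g_af_1,f_2,\ldots,f_k]=\kappa[\partial_af_1,f_2,\ldots,f_k]+\sum_{i=2}^k\kappa\big[f_1\partial_af_i,(f_l)_{l\neq1,i}\big].
\]
By \eqref{eq:MDE}, we have $\BU=-\BR\sum_ag_a\BA_a\BG-\BR\cS(\BR)\BG$. Substituting this in the first argument of $u_k$ yields
\begin{equation}\label{eq:loop}
u_k=\kappa\big[\BR\cS(\BU)\BG,\BU,\ldots,\BU\big]+\sum_{i=2}^k\kappa\Big[\sum_a\BR\BA_a\BG\otimes\BG\BA_a\BG,\BU,\ldots,\BU\Big].
\end{equation}
In the $i$th summand, the first argument occupies tensor factors $1$ and $i$, and $k-2$ further arguments follow.

Write $\BG=\BR+\BU$ and expand. By the Leonov--Shiryaev formula \cite{LS}, a cumulant whose first argument is a product of entries of $\BU$ is a sum of products of cumulants. The sum runs over the partitions of all the entries present in which every block contains a factor of that product. Each resulting term is one vertex with at most three of $u_1,\ldots,u_{k+1}$ attached to it. The terms are:
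\begin{itemize}
\item[(a)] the vertex $\BP=\sum_a\BR\BA_a\BR\otimes\BR\BA_a\BR$ alone, when $k=2$;
\item[(b)] $u_{k-1}$ attached along one leg, or $u_{k+1}$ attached along three legs;
\item[(c)] $\cR_ju_k$, once for each leg $j\neq r_1$, arising from $\BR\cS(\BU)\BR$, $\BR\BA_a\BU\otimes\BR\BA_a\BU$, and $\BR\BA_a\BU\otimes\BU\BA_a\BR$;
\item[(d)] for $k\geq2$, $u_k$ attached along both legs of the same $\BA_a$, arising from $\BR\BA_a\BR\otimes\BU\BA_a\BU$;
\item[(e)] two or three cumulants, each attached along one leg, except that one may be attached along two.
\end{itemize}
Let $\cN_k(u)$ be the sum of all terms other than (c). It is a polynomial map of $u_1,\ldots,u_{k+1}$, and $(1-\sum_j\cR_j)u_k=\cN_k(u)$. By \eqref{eq:inverse},
\begin{equation}\label{eq:fixed}
u_k=\Phi_k(u):=\Big(1+\sum_j\cM_j\Big)\cN_k(u)+\sum_{i\neq j}(1+\cM_i)\cR_i\cR_ju_k .
\end{equation}
The approximants are defined, for any $\eta$, by
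\begin{equation}\label{eq:iter}
u_k^{(0)}=0,\qquad u_k^{(t+1)}=\Phi_k(u^{(t)}),\qquad\BR^{[n]}=\BR+u_1^{(4n-1)} .
\end{equation}
Since $\Phi_k$ involves only its first $k+1$ arguments, $\BR^{[n]}$ is a finite expression of the stated form.

\subsection{Deterministic Step}
Take $\delta=\min(1,\sqrt v)$. We write $x\lesssim y$ if $x\leq c'\Lambda^{c'}y$, where $c'$ depends only on the indices $k$ and $t$ at hand. Then $v\lesssim\delta^2$ and $\epsilon\lesssim\delta^2$, so Lemma~\ref{lem:vertex} gives $\norm{\BV}_*\lesssim\delta$. By \eqref{eq:BBvH} and Lemma~\ref{lem:cumulant},
\begin{equation}\label{eq:apriori}
\norm{u_k}_*\lesssim\delta\qquad\text{for every }k\geq1 .
\end{equation}
We now bound each multilinear map in \eqref{eq:fixed} with respect to $\norm{\cdot}_*$.
\begin{itemize}
\item The maps $\cM_j$ have norm $\lesssim1$. For $k=1$, this is Lemma~\ref{lem:ladder}. For $k\geq2$, combine that lemma with Lemma~\ref{lem:contract}(ii).
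\item By \eqref{eq:small}, the last sum in \eqref{eq:fixed} has norm $\lesssim\delta^2$.
\item By Lemma~\ref{lem:contract}(i), the terms (a) and (b) have norm at most $\norm{\BV}_*\lesssim\delta$.
\item By Lemmas~\ref{lem:contract}(ii) and~\ref{lem:vertex}, the terms (d) have norm at most $\max(v^2,\epsilon/\delta)\lesssim\delta$.
\item The terms (e) have norm $\lesssim1$. Perform the two-leg contraction first, if there is one. It is bounded by Lemma~\ref{lem:contract}(ii), or by $\norm{\cS(\BY)}\leq s^2\norm{\BY}$ when the attached tensor is a matrix. Then use Lemma~\ref{lem:contract}(i) for the one-leg contractions.
\end{itemize}
Thus the constant and linear parts of $\Phi_k$ have norm $\lesssim\delta$, and its quadratic and cubic parts have norm $\lesssim1$. Induction on $t$ first gives $\norm{u_k^{(t)}}_*\lesssim\delta$. Together with \eqref{eq:apriori}, it then gives
\[
\norm{u_k-u_k^{(t+1)}}_*\lesssim\delta\max_{i\leq k+1}\norm{u_i-u_i^{(t)}}_*\lesssim\delta^{t+2}.
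\]
Hence $\norm{\E\BG-\BR^{[n]}}\lesssim\delta^{4n}\leq v^{2n}$. Rescaling completes the proof. \qed

\section{Proof of Theorem~\ref{thm:first}}\label{app:first}
Put $\bar\BG=\E\BG$, $\mathring\BG=\BG-\bar\BG$, and $\beta=\sqrt d\,\epsilon$. We write $\cO_F(x)$ for a tensor of Frobenius norm at most $cx$. By \eqref{eq:BBvH} and Lemmas~\ref{lem:vertex} and~\ref{lem:cumulant},
\[
\norm{u_1}\leq\epsilon^2,\qquad\norm{\BV}_F\leq\beta,\qquad\norm{u_2}_F\leq\beta,\qquad\norm{u_3}_F\leq c\epsilon\beta .
\]

\subsection{The Second Cumulant}
Take $k=2$ in \eqref{eq:loop}, and substitute $\BG=\bar\BG+\mathring\BG$ and $\BU=u_1+\mathring\BG$. Two of the resulting terms are cubic in $\mathring\BG$. Each is a contraction of a vertex with $u_3$ along three legs, and is therefore $\cO_F(\epsilon^2\beta)$. By \eqref{eq:basic} and Lemma~\ref{lem:vertex}, the remaining nonzero terms are
\begin{align*}
\E[\BR\cS(u_1)\mathring\BG\otimes\mathring\BG]&=\cO_F(s^2\epsilon^2\beta),\\
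\E[\BR\cS(\mathring\BG)\bar\BG\otimes\mathring\BG]&=\cO_F\big(\norm{\BV}_F\norm{u_2}_{\{r_1,c_1\}}\big)=\cO_F(v^2\beta),\\
\textstyle\sum_a\BR\BA_a\bar\BG\otimes\bar\BG\BA_a\bar\BG&=\BP+\cO_F(\epsilon^2\beta),\\
\textstyle\sum_a\E[\BR\BA_a\mathring\BG\otimes\bar\BG\BA_a\mathring\BG]&=\cR_{r_2}u_2+\cO_F(s^2\epsilon^2\beta),\\
\textstyle\sum_a\E[\BR\BA_a\mathring\BG\otimes\mathring\BG\BA_a\bar\BG]&=\cR_{c_2}u_2+\cO_F(s^2\epsilon^2\beta),\\
\textstyle\sum_a\BR\BA_a\bar\BG\otimes\E[\mathring\BG\BA_a\mathring\BG]&=\cO_F\big(\norm{\BV}_{\{r_2,c_2\}}\norm{u_2}_F\big)=\cO_F(v^2\beta).
\end{align*}
Thus $(1-\cR_{r_2}-\cR_{c_2})u_2=\BP+\cO_F(\Lambda^2v^2\beta)$. Applying \eqref{eq:inverse} with the legs $r_2$ and $c_2$, and then \eqref{eq:small}, we obtain
\begin{equation}\label{eq:u2}
u_2=(1+\cM_{r_2})\BP+\cM_{c_2}\BP+\cO_F(\Lambda^3v^2\beta).
\end{equation}

\subsection{The Mean}
Define the linear map $\chi(\BY\otimes\BY')=\BR\cS(\BY)\BY'$. It is a contraction with a vertex along three legs, so $\norm{\chi(T)}_F\leq\epsilon\norm{T}_F$. For $k=1$, equation \eqref{eq:loop} reads
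\begin{equation}\label{eq:u1}
u_1=\cS_R(u_1)+\BR\cS(u_1)u_1+\chi(u_2).
\end{equation}
The middle term has Frobenius norm at most $\sqrt d\,s^2\epsilon^4\leq\Lambda^2v^2\epsilon\beta$. We evaluate $\chi$ on the two main terms of \eqref{eq:u2}.

First, $(1+\cM_{r_2})\BP=\sum_{w\neq\emptyset}\BP_w\otimes\BP_w$. Therefore
\[
\chi\big((1+\cM_{r_2})\BP\big)=\sum_{w\neq\emptyset}\sum_a\BR\BA_a\BP_w\BA_a\BP_w=\sum_{m\geq2}\Tr_2[\BK^m\BPi]\,\BR ,
\]
which is the source term in \eqref{eq:R1}.

Second, for $T=\sum\BY\otimes\BY'$, write $T[\BB]=\sum\BY\BB\BY'$. Then $\chi(T)=\sum_a\BR\BA_aT[\BA_a]$, $\BP[\BB]=\cS_R(\BR\BB\BR)$, and $(\cR_{c_2}T)[\BB]=\cS_R(T[\BB])$. Consequently,
\[
\chi(\cM_{c_2}\BP)=\sum_a\BR\BA_a\cS_R(\BB_a),\qquad\BB_a=(1-\cS_R)^{-1}\cS_R(\BR\BA_a\BR).
\]
The tensor $\sum_a\BA_a\otimes\cS_R(\BR\BA_a\BR)$ is the contraction of $\BV$, along its legs $r_2$ and $c_2$, with a vertex. Its Frobenius norm is therefore at most $v^2\beta$. The map $(1-\cS_R)^{-1}$ has norm at most $\Lambda$ with respect to $\norm{\cdot}_F$, so $\norm{\sum_a\BA_a\otimes\BB_a}_F\leq\Lambda v^2\beta$. Finally, $\BY\otimes\BY'\mapsto\BR\BY\cS_R(\BY')$ is a contraction with a vertex along three legs. Hence $\chi(\cM_{c_2}\BP)=\cO_F(\Lambda v^2\epsilon\beta)$.

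Subtracting \eqref{eq:R1} from \eqref{eq:u1} gives $(1-\cS_R)(u_1-\BR_1)=\cO_F(\Lambda^3v^2\epsilon\beta)$. Therefore $\norm{u_1-\BR_1}_F\leq c\Lambda^4\sqrt d\,v^4s^2$, and rescaling gives the stated bound.

\subsection{The Trace Identity}\label{app:trace}
From now on, $\eta$ is arbitrary. Put $\BSigma=\sum_{m\geq2}\Tr_2[(\BI\otimes\BR)\BV\BK^{m-1}\BPi]$. The source term in \eqref{eq:R1} is $\BR\BSigma\BR$, so $\BR_1=\sum_w\BP_w\BSigma\BP_{\bar w}$. By cyclicity of the trace, every $\BB$ satisfies
\begin{equation}\label{eq:dual}
\Tr\BB\BR_1=\sum_{m\geq2}\Tr\big[(\widehat\BB\otimes\BR)\BV\BK^{m-1}\BPi\big],\qquad\widehat\BB=(1-\cS_R)^{-1}(\BR\BB\BR).
\end{equation}
Differentiating \eqref{eq:MDE} shows that $\widehat\BI=\partial_\zeta\BR$. Since $\BPi$ commutes with $\BV$ and $\BK$,
\[
\partial_\zeta\Tr(\BK^m\BPi)=2m\Tr\big[(\widehat\BI\otimes\BR)\BV\BK^{m-1}\BPi\big].
\]
The series for $\Omega$ converges locally uniformly, because $\BK$ is holomorphic with spectral radius less than one. Termwise differentiation gives $\Tr\BR_1=-\Omega'$. \qed

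\section{Proofs of Theorems~\ref{thm:res} and~\ref{thm:emi} and Corollary~\ref{cor:general}}\label{app:mimo}
\subsection{General Gaussian Fading}
Let $\BX$ be the dilation \eqref{eq:dil} and $\mathring\BH=\BH-\E\BH$. We have
\[
\norm{\E\mathring\BH\mathring\BH^H}\leq\norm{\BC},\qquad\norm{\E\mathring\BH^H\mathring\BH}\leq\norm{\BC}N/M,\qquad\E|\Tr\mathring\BH\BY|^2\leq\norm{\BC}\norm{\BY}_F^2/M .
\]
Hence $s^2\leq\gamma$, $v^2\leq2\gamma/d$, and $\Lambda\leq1+2\gamma/\eta^2$. The upper left block of $\BG(\zeta)$ is $\zeta\BQ(\zeta^2)$. If $\lambda_j$ are the eigenvalues of $\BH\BH^H$, then
\[
\frac dy+\jmath\Tr\BG(\jmath y)=\sum_j\frac{2\lambda_j}{y(y^2+\lambda_j)}\geq0 .
\]
Integrating over $y\geq\sigma$ and using Tonelli's theorem gives $\E\cI=\cJ[\E\BG]$. Theorem~\ref{thm:all} now yields the assertions of Corollary~\ref{cor:general} that involve $\BR^{[n]}$.

Next, $\Omega(\jmath y)\to0$ as $y\to\infty$, because $\norm{\BK}\leq s^2/y^2$. So Theorem~\ref{thm:first} gives
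\begin{equation}\label{eq:Omega}
\int_\sigma^\infty\jmath\Tr\BR_1(\jmath y)\,\dd y=\Omega(\jmath\sigma).
\end{equation}
Using $|\Tr\BY|\leq\sqrt d\norm{\BY}_F$ and the same theorem, we conclude that
\begin{equation}\label{eq:general}
\big|\E\cI-\cJ[\BR]-\Omega(\jmath\sigma)\big|\leq\frac{c\gamma^3}d\int_\sigma^\infty\frac{(1+\gamma/y^2)^4}{y^7}\,\dd y\leq\frac{c\gamma^3(1+\gamma/\sigma^2)^4}{d\,\sigma^6}.
\end{equation}
This proves Corollary~\ref{cor:general}. \qed

\subsection{Rayleigh Fading}
Now assume \eqref{eq:model}. Since $\cS(\diag(\BY,\wt\BY))=\diag(\wt\cL(\wt\BY),\cL(\BY))$, the matrix $\zeta\diag(\BT,\wt\BT)$ at $z=\zeta^2$ solves \eqref{eq:MDE}. Its imaginary part is positive definite, because
\[
\frac{2\zeta}{\lambda-\zeta^2}=\frac1{\sqrt\lambda-\zeta}+\frac1{-\sqrt\lambda-\zeta}\qquad(\lambda\geq0).
\]
By uniqueness, $\BR=\zeta\diag(\BT,\wt\BT)$.

Decompose $\C^d=\C^N\oplus\C^M$. By circularity, $\BV=\E[\BX\otimes\BX]$ vanishes on $\C^N\otimes\C^N$ and $\C^M\otimes\C^M$, and it exchanges the two mixed subspaces. On $\C^M\otimes\C^N$, the operator $\BV\BPi$ maps $\mathbf{y}\otimes\mathbf{x}$ to $\E[\BH^H\mathbf{x}\otimes\BH\mathbf{y}]$. Its entry in row $(i,p)$ and column $(j,q)$ is $\E[H_{pj}\overline{H_{qi}}]=[\BC_{ji}]_{pq}/M$. Thus $\BV\BPi=\BC^\Gamma/M$ on this subspace, and
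\begin{equation}\label{eq:KXi}
\BK\BPi=\BXi\ \text{ on }\C^M\otimes\C^N,\qquad\BK\BPi=\BPi\BXi\BPi\ \text{ on }\C^N\otimes\C^M .
\end{equation}
As $(\BK\BPi)^2=\BK^2$, the spectral radius of $\BXi$ is less than one.

For even $m$, the operator $\BK^m\BPi$ exchanges the mixed subspaces, so $\Tr_2[\BK^m\BPi]=\mathbf{0}$. For odd $m$, it equals $(\BK\BPi)^m$, so $\Tr_2[\BK^m\BPi]=\diag(\Tr_M\BXi^m,\Tr_N\BXi^m)$. The invertible map $1-\cS_R$ preserves block diagonal matrices. Hence $\BR_1=\zeta\diag(\BT_1,\wt\BT_1)$, and \eqref{eq:R1} is exactly \eqref{eq:T1}. Taking the upper left block in Theorem~\ref{thm:first} proves Theorem~\ref{thm:res}.

The same formulas give $\Omega(\jmath\sigma)=-\sum_{m\geq3,\ m\text{ odd}}\Tr\BXi(-\sigma^2)^m/m=\Delta(\sigma^2)$. It remains to identify $\cJ[\BR]$, which we do as in \cite{ZTZXS}. At $z=-x$, equation \eqref{eq:T} makes the expression \eqref{eq:Ibar} stationary in $(\BT,\wt\BT)$, so $\overline\cI{}'(x)=-\Tr(\cL(\BT)\wt\BT)$. It also gives
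\[
x\Tr(\cL(\BT)\wt\BT)=N-x\Tr\BT=M-x\Tr\wt\BT .
\]
Therefore $d/y+\jmath\Tr\BR(\jmath y)=-\partial_y\overline\cI(y^2)$. Since $\overline\cI(x)\to0$ as $x\to\infty$, we get $\cJ[\BR]=\overline\cI(\sigma^2)$. Now \eqref{eq:general} proves Theorem~\ref{thm:emi}. \qed

\section{Proofs of Corollary~\ref{cor:rate} and Proposition~\ref{prop:compare}}\label{app:rate}
\subsection{Proof of Corollary~\ref{cor:rate}}
Let $\BB$ be block diagonal. Then $\widehat\BB$ in \eqref{eq:dual} is block diagonal, and the term $m=2$ vanishes because its operator exchanges the mixed subspaces. The remaining terms sum to $\Tr[(\widehat\BB\otimes\BR)\BV\BK^2(\BI-\BK)^{-1}\BPi]$. After rescaling, Lemma~\ref{lem:ladder} gives $\norm{\widehat\BB}\leq\norm{\BB}/\eta^2$ and $\norm{(\BI-\BK)^{-1}}\leq1+\gamma/\eta^2$. Moreover, $\norm{\BV}_3^3=2\sF$ and $\norm{\BK}_3\leq\norm{\BV}_3/\eta^2$. By H\"older's inequality,
\[
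|\Tr\BB\BR_1|\leq2\norm{\BB}(1+\gamma/\eta^2)\,\sF/\eta^7 .
\]
Taking $\BB=\diag(\BA,\mathbf{0})$ gives the first bound in \eqref{eq:upper}. Taking $\BB=\BI$ and using \eqref{eq:Omega} gives the second.

At $z=-\sigma^2$, we have $\BT,\wt\BT\preceq\sigma^{-2}\BI$, so \eqref{eq:T} gives $\BT,\wt\BT\succeq(\sigma^2+\gamma)^{-1}\BI$. If $\BC^\Gamma\succeq0$, the ordered eigenvalues therefore satisfy
\[
\mu_j\geq\frac{\sigma^2}{(\sigma^2+\gamma)^2}\,\frac{\lambda_j(\BC^\Gamma)}M\geq0 .
\]
The lower bound follows from $\artanh\mu-\mu\geq\mu^3/3$ on $[0,1)$. The remaining assertions follow from Theorems~\ref{thm:res} and~\ref{thm:emi}. \qed

\subsection{Proof of Proposition~\ref{prop:compare}}
We have $\norm{\BC^\Gamma}_3^3\leq\norm{\BC^\Gamma}\norm{\BC}_F^2\leq NM\norm{\BC}^2\norm{\BC^\Gamma}$, which proves the first claim. For every $\BU$, the matrices $\BC^\Gamma$ and $\BC_{\BU}^\Gamma$ are unitarily equivalent. The norm of a block matrix is at most that of its matrix of block norms, so
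\[
\norm{\BC^\Gamma}\leq\norm{\mathcal{K}_{\BU}}\leq1+\norm{\mathcal{K}_{\BU}}^2 .
\]
It remains to show that $\norm{\BC^\Gamma}_3^3=\cO(N^2\sqrt\ell)$.

Write $\BC=\sum_{j=1}^\ell\alpha_j\BD_j\otimes\BB_j$, where $\alpha_j>0$ and both families are orthonormal for the Frobenius inner product. The partial traces of $\BC^H\BC$ give
\[
\sum_j\alpha_j^2\BD_j^H\BD_j\preceq N\norm{\BC}^2\BI,\qquad\sum_j\alpha_j^2\BB_j^H\BB_j\preceq M\norm{\BC}^2\BI .
\]
For $\tau$ an integer power of two, let $\BY_\tau=\sum_{j:\,\tau\leq\alpha_j<2\tau}\alpha_j\BD_j^\top\otimes\BB_j$, so that $\BC^\Gamma=\sum_\tau\BY_\tau$. By \eqref{eq:CS}, $\norm{\BY_\tau}\leq\sqrt{NM}\norm{\BC}^2/\tau$. Also, $\norm{\BY_\tau}_F^2\leq\min(NM\norm{\BC}^2,4\tau^2\ell)$. With $\tau_0=N/\sqrt\ell$, these bounds give
\[
\norm{\BY_\tau}_3^3\leq\norm{\BY_\tau}\norm{\BY_\tau}_F^2=\cO\big(N^2\sqrt\ell\,\min(\tau/\tau_0,\ \tau_0/\tau)\big).
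\]
The cube roots form two geometric series, and the triangle inequality completes the proof. \qed

\end{document}
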